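\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[a4paper,margin=3.2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheoremstyle{para}{\topsep}{\topsep}{}{0pt}{\bfseries}{}{5pt}
  {\thmnumber{#2}\thmnote{\normalfont\ \ (#3).}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{para}
\newtheorem{dfn}[thm]{}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{comm}[thm]{Comment}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Crs}{\mathbf{Crs}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\pt}{\mathbf{1}}
\newcommand{\Mo}{\mathsf{M}}
\newcommand{\AW}{\mathrm{AW}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\im}{im}

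\title{Simplicial structures on strict higher categories\\ and differential graded algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the folk model structure on strict $(m,n)$-categories underlies a simplicial model category if and only if $n=0$ or $m\le 1$.
In particular, crossed complexes and $2$-groupoids form simplicial model categories, although the Eilenberg--Zilber map for their tensor product is not invertible.
The same method shows that associative chain algebras and cochain algebras form simplicial model categories.
In the other direction, no choice of enrichment makes the Joyal model structure, the Bergner model structure, or the model structure on commutative cochain algebras simplicial.
\end{abstract}

\tableofcontents

\section*{Introduction}

In a simplicial model category, mapping spaces compose strictly and homotopy limits are given by explicit formulas.
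Algebraic models of homotopy theories often fall just short of this structure.
They have a tensor product $\otimes$ and receive a functor $\pi$ from simplicial sets, so one would like a simplicial set $K$ to act by $-\otimes\pi K$.
This requires $\pi(K\times L)$ to be isomorphic to $\pi K\otimes\pi L$, which already fails for two intervals:
\[
\pi(\Delta^1\times\Delta^1)=
\begin{tikzcd}
\bullet\ar[r]\ar[d]\ar[dr] & \bullet\ar[d]\\
\bullet\ar[r] & \bullet
\end{tikzcd}
\qquad\qquad
\pi\Delta^1\otimes\pi\Delta^1=
\begin{tikzcd}
\bullet\ar[r]\ar[d] & \bullet\ar[d]\\
\bullet\ar[r] & \bullet
\end{tikzcd}
\]
The first square has two $2$-cells and the second has one.
The Eilenberg--Zilber theorem only identifies them up to homotopy.

One remedy, due to Dugger \cite{Dug01} and to Rezk, Schwede and Shipley \cite{RSS01}, is to replace the category by a larger, Quillen equivalent one.
This leaves open whether the original category was simplicial for some other action.
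Neither the failure of the obvious candidate nor any invariant of the homotopy theory can decide this question.

Our main examples are the strict $(m,n)$-categories, that is, the strict $m$-categories whose cells of dimension $>n$ are strictly invertible, with their folk model structures \cite{LMW10,AM11}.
Ara and Lucas proved that these are monoidal for the Gray tensor product \cite{AL20}.
The search for a simplicial structure has mostly concerned the case $n=0$.
For strict $\omega$-groupoids, or equivalently crossed complexes, the Eilenberg--Zilber theorem of Tonks \cite{Ton03} yields a simplicial enrichment for which the adjunction between $\pi$ and the nerve $N$ is only homotopy coherent.
This is the setting of the work of Brown, Golasi\'nski, Porter and Tonks on equivariant mapping spaces \cite{BGPT97}.
For $2$-groupoids, Noohi examines two candidate simplicial structures and explains why both fail \cite{Noo07}.
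To our knowledge, existence had been neither proved nor excluded for any $m\ge2$.
We settle all cases.

\begin{thm*}
Let $0\le n\le m\le\omega$.
The folk model structure on strict $(m,n)$-categories admits a simplicial structure if and only if $n=0$ or $m\le1$.
For $n=0$, it can be chosen so that $N(C^K)\cong(NC)^K$, which makes the nerve the right adjoint of a simplicial Quillen adjunction.
\end{thm*}

\noindent For the positive part we do not use the Gray product, and show directly that nerves of crossed complexes are closed under exponentials.
By a theorem of Ashley \cite{Ash88}, a crossed complex is determined by its nerve together with a set of marked simplices, but it is not clear which simplices of $(NC)^K$ should be marked.
We replace the marking with a partial ternary operation on maps $L\to NC$, which depends on a map $L\to\Delta^1$.
Such an operation passes to exponentials, since a map $L\to\Delta^1$ induces a map $L\times K\to\Delta^1$.

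The negative part rests on the symmetry of the square: the diagonal has to be a path fixed by the exchange of the two factors, and we show that there is no such path.
The proof also applies to simplicial categories, and a different argument about the same square applies to quasicategories.

\begin{thm*}
The Bergner model structure on simplicial categories and the Joyal model structure on simplicial sets admit no simplicial structure.
\end{thm*}

\subsection*{Differential graded algebras}

Chain algebras are Quillen equivalent to simplicial algebras \cite{SS03}, and cochain algebras have the same homotopy category as cosimplicial algebras \cite{CC04}, but neither comparison is an equivalence of categories.
Commutative cochain algebras have the mapping spaces of Bousfield and Gugenheim \cite{BG76}, which satisfy Quillen's axiom SM7 but do not come with tensors.
We show that commutativity decides the matter.

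\begin{thm*}
Over any commutative ring, non-negatively graded associative chain algebras and cochain algebras form simplicial model categories.
Over a field of characteristic zero, commutative cochain algebras do not form a $\cV$-model category for any monoidal model category $\cV$ with cofibrant unit.
\end{thm*}

\subsection*{The case of unbounded complexes}

It is folklore that unbounded chain complexes do not form a simplicial model category; see the discussion after \cite[Definition 4.2.18]{Hov99}.
We know of no proof that covers arbitrary enrichments, and we do not settle this case, nor those of unbounded associative dg algebras and of dg categories.
Our construction for algebras uses the Dold--Kan correspondence, and so needs a bound on the degrees.

\subsection*{Structure of the article}

Section \ref{sec:enriched} fixes the definitions and gives a criterion for lifting a simplicial structure.
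In Section \ref{sec:groupoids}, we introduce brackets on simplicial sets, embed crossed complexes into bracketed sets (Proposition \ref{prop:ff}), and show that the image is closed under exponentials (Theorem \ref{thm:exp}).
Section \ref{sec:categories} contains the obstructions for higher categories, and completes the proof of the first two theorems above (Theorems \ref{thm:nocart}, \ref{thm:folk} and \ref{thm:joyal}).
Section \ref{sec:dga} proves the third (Theorems \ref{thm:chain}, \ref{thm:cochain} and \ref{thm:cdga}).

\section{Enriched model categories}\label{sec:enriched}

\subsection{Actions}

Throughout, $\cV$ is a monoidal model category whose unit $E$ is cofibrant.
We call $\cV$ \emph{cartesian} if its monoidal product is the cartesian product.

\begin{dfn}[$\cV$-structure]
A \emph{$\cV$-structure} on a model category $\cC$ is a functor $(X,K)\mapsto X\cdot K$ from $\cC\times\cV$ to $\cC$, with coherent natural isomorphisms
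\[
(X\cdot K)\cdot L\cong X\cdot(K\otimes L),\qquad X\cdot E\cong X,
\]
which has a right adjoint in each variable and satisfies the pushout-product axiom \cite[Definition 4.2.18]{Hov99}.
The right adjoint of $-\cdot K$ is the \emph{cotensor} $(-)^K$.
A \emph{simplicial structure} is a $\cV$-structure where $\cV$ is the category of simplicial sets with the Kan--Quillen model structure.
\end{dfn}

\noindent A simplicial structure is the same as a simplicial enrichment which has tensors and cotensors and satisfies SM7.
We assume no compatibility with any other structure on $\cC$.

\begin{dfn}[Interval]
An \emph{interval} in $\cV$ is a factorisation $E\amalg E\to K\to E$ of the codiagonal as a cofibration followed by a weak equivalence.
Given a $\cV$-structure on $\cC$, the object $X\cdot K$ is a cylinder on $X$ when $X$ is cofibrant, and $Y^K$ is a path object for $Y$ when $Y$ is fibrant.
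\end{dfn}

\subsection{Lifting cotensors}

\begin{lem}\label{lem:lift}
Let $\cC$ and $\cD$ be locally presentable model categories, with $\cD$ simplicial.
Let $G\colon\cC\to\cD$ be a faithful and conservative functor which preserves limits and filtered colimits, and which preserves and reflects fibrations and weak equivalences.
Suppose given a functor $(K,Y)\mapsto Y^K$ with values in $\cC$ and a natural isomorphism $G(Y^K)\cong(GY)^K$, such that the canonical isomorphisms
\[
(GY)^{\Delta^0}\cong GY,\qquad ((GY)^L)^K\cong(GY)^{K\times L}
\]
come from morphisms of $\cC$.
Then $Y^K$ is the cotensor of a simplicial structure on $\cC$.
\end{lem}
\begin{proof}
The lifted morphisms are invertible, natural and coherent, since $G$ is conservative and faithful.
As $G$ preserves and reflects limits and filtered colimits, the endofunctor $(-)^K$ of $\cC$ preserves limits and is accessible.
So it has a left adjoint $-\cdot K$ \cite[Theorem 1.66]{AR94}, and taking mates gives an action.
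For the same reason, $K\mapsto Y^K$ sends colimits to limits.
Hence $K\mapsto\cC(X,Y^K)$ is representable, and $X\cdot-$ has a right adjoint.
The pushout-product axiom is equivalent to a statement about cotensors, pullbacks, fibrations and weak equivalences, which can be checked after applying $G$.
\end{proof}

\begin{rmk}\label{rmk:cosimplicial}
We use this with $\cD$ the category of simplicial sets, of simplicial modules, or of cosimplicial modules.
In the last case, the fibrations are the levelwise surjections, the weak equivalences are the quasi-isomorphisms, and $(A^K)^n=(A^n)^{K_n}$.
Let us recall why SM7 holds.
For $K\subseteq L$ and a surjection $A\to B$ with kernel $R$, the map $A^L\to A^K\times_{B^K}B^L$ is surjective.
By the Eilenberg--Zilber theorem, its kernel is quasi-isomorphic to the complex of linear maps from the chains of $(L,K)$ to the normalisation of $R$.
This is acyclic as soon as one of these two complexes is.
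\end{rmk}

\section{Strict \texorpdfstring{$\omega$}{omega}-groupoids}\label{sec:groupoids}

\subsection{Crossed complexes and their nerves}

We write composition of arrows in a small category in diagrammatic order.
We refer to \cite{BHS11} for the theory of crossed complexes.

\begin{dfn}[Crossed complex]
A \emph{crossed complex} $C$ consists of a groupoid $C_1$, groups $C_n(p)$ for each $n\ge2$ and each object $p$, a right action $c\mapsto c^t$ of $C_1$ on these groups, and equivariant homomorphisms $\delta\colon C_n(p)\to C_{n-1}(p)$ with $\delta\delta$ trivial.
Here $C_1(p)$ is the vertex group, on which arrows act by conjugation.
One requires that $C_n(p)$ be abelian for $n\ge3$, and that for $c\in C_2(p)$ the loop $\delta c$ act on $C_2(p)$ as conjugation by $c$, and trivially on $C_n(p)$ for $n\ge3$.
\end{dfn}

\noindent The category $\Crs$ of crossed complexes is locally presentable and equivalent to the category of strict $\omega$-groupoids \cite{BH81}.
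The $m$-groupoids correspond to the crossed complexes which are trivial in dimensions $>m$.

\begin{dfn}[Nerve]
The \emph{nerve} $N$ is the right adjoint of the fundamental crossed complex functor $\pi$ on simplicial sets.
A map $x\colon L\to NC$ assigns an object to each vertex of $L$, an arrow to each edge, and an element $x(\sigma)\in C_n(x(\sigma_n))$ to each $n$-simplex $\sigma$ with $n\ge2$ and last vertex $\sigma_n$.
Degenerate simplices are sent to identities, and the \emph{homotopy addition formulas} hold.
For $n=2$, writing $x_{ij}$ for the value on the edge $ij$ of $\sigma$, the formula is
\[
\delta x(\sigma)=x_{02}^{-1}x_{01}x_{12}.
\]
For $n\ge3$, it expresses $\delta x(\sigma)$ as a fixed word in the elements $x(d_i\sigma)$, the last of which is transported along the last edge of $\sigma$.
We only need to know that, for $n=3$, the formula for $n=2$ implies that $\delta$ kills this word.
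An $n$-simplex $x$ of $NC$, with $n\ge1$, is \emph{thin} if it sends the top simplex of $\Delta^n$ to an identity.
\end{dfn}

\noindent The functor $N$ is faithful and conservative, and preserves limits, coproducts and filtered colimits.
The folk model structure on strict $\omega$-groupoids agrees with the model structure of \cite{BG89} on $\Crs$ \cite{AM11}.
A morphism is a fibration or a weak equivalence if and only if its nerve is one \cite{BH91}, and the cofibrant objects are the retracts of free crossed complexes.

\begin{dfn}[$T$-complex]
A \emph{$T$-complex}, in the sense of Dakin, is a simplicial set with a set of simplices of positive dimension, called thin, such that
\begin{enumerate}
\item[(T1)] degenerate simplices are thin;
\item[(T2)] every horn has exactly one thin filler;
\item[(T3)] if all faces but one of a thin simplex of dimension $\ge2$ are thin, then so is the remaining face.
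\end{enumerate}
Morphisms are the simplicial maps which preserve thin simplices.
\end{dfn}

\begin{thm}[Ashley]\label{thm:ashley}
The nerve, with its thin simplices, is an equivalence from $\Crs$ to the category of $T$-complexes.
\end{thm}
\begin{proof}
See \cite{Ash88}, and \cite{BH91} for the formulation in terms of $N$.
\end{proof}

\begin{dfn}[Two kinds of crossed complex]
For a groupoid $H$, let $A(H)$ be the crossed complex with groupoid $H$, with $A(H)_2(p)=H(p)$ and $\delta$ the identity, and trivial in dimensions $>2$.
A crossed complex $\Theta$ is \emph{linear} if $\Theta_1$ is the terminal groupoid, so that $\Theta$ is a chain complex of abelian groups in degrees $\ge2$.
\end{dfn}

\begin{rmk}\label{rmk:twokinds}
In $A(H)$, the homotopy addition formulas for $n\ge3$ follow from the formula for $n=2$.
So a map $L\to NA(H)$ is just a labelling of the vertices and edges of $L$ by objects and arrows of $H$, with identities on the degenerate edges.
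For a linear $\Theta$, the formulas are linear and $N\Theta$ is a simplicial abelian group.
\end{rmk}

\noindent The next argument goes back to Whitehead \cite{Whi49}.

\begin{lem}\label{lem:embed}
Let $C$ be a crossed complex such that $C_1$ is connected, its vertex groups are free, and the maps $\delta\colon C_2(p)\to C_1(p)$ are surjective.
Then $C$ embeds into $A(C_1)\times\Theta$ for some linear $\Theta$.
\end{lem}
\begin{proof}
Fix an object $p$.
Let $\Theta_2$ be the abelianisation of $C_2(p)$, and let $\Theta_n=C_n(p)$ for $n\ge3$.
Every loop at $p$ is a boundary, so acts trivially on these groups.
Transport to $p$ along arbitrary arrows therefore defines a morphism $C\to\Theta$.
There is also a morphism $C\to A(C_1)$, given by the identity on $C_1$ and by $\delta$ on $C_2$.
These two morphisms are jointly injective in every dimension other than $2$.
Now $\delta\colon C_2(p)\to C_1(p)$ has central kernel, and splits because $C_1(p)$ is free.
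So its kernel is an abelian direct factor of $C_2(p)$, and injects into $\Theta_2$.
\end{proof}

\subsection{Brackets}

\begin{dfn}[Cut]
A \emph{cut} of a simplicial set $L$ is a map $L\to\Delta^1$.
Its fibres over $0$ and $1$ are the \emph{front} and the \emph{back}, and the simplices in neither fibre are \emph{crossing}.
A triple $(x,y,z)$ of maps $L\to X$ is \emph{admissible} for the cut if $x=y$ on the back and $y=z$ on the front.
\end{dfn}

\begin{dfn}[Bracketed set]
A \emph{bracket} on a simplicial set $X$ assigns a map $[x,y,z]\colon L\to X$ to each cut of a simplicial set $L$ and each admissible triple, naturally in $L$ over $\Delta^1$, in such a way that
\[
[x,y,y]=x,\qquad [y,y,z]=z
\]
whenever these triples are admissible.
A \emph{bracketed set} is a simplicial set with a bracket.
Morphisms are the simplicial maps which preserve brackets.
\end{dfn}

\begin{comm}
A bracket is a partially defined Mal'cev operation, like the operation $xy^{-1}z$ of Kock's pregroupoids \cite{Koc07}.
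Every simplicial abelian group has the bracket $x-y+z$.
\end{comm}

\begin{rmk}\label{rmk:W}
A bracket is determined by its values for $L=\Delta^n$.
If the front or the back is empty, the two identities prescribe the value.
Otherwise, an admissible triple is a map out of the simplicial set
\[
W=\Delta^n\amalg_{\mathrm{back}}\Delta^n\amalg_{\mathrm{front}}\Delta^n,
\]
which is weakly contractible.
Products and coproducts of bracketed sets are formed on the underlying simplicial sets.
\end{rmk}

\begin{dfn}[Exponential]\label{dfn:exp}
Let $X$ be a bracketed set and $K$ a simplicial set.
A cut of $L$ induces a cut of $L\times K$, and a triple of maps $L\to X^K$ is admissible exactly when the adjoint triple of maps $L\times K\to X$ is.
This defines a bracket on $X^K$, functorially in $X$ and $K$.
The isomorphisms $X^{\Delta^0}\cong X$ and $(X^L)^K\cong X^{K\times L}$ preserve brackets.
\end{dfn}

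\begin{dfn}[The bracket of a nerve]\label{dfn:bracket}
Let $(x,y,z)$ be an admissible triple of maps $L\to NC$.
Define $w$ to be $x$ on the front and $z$ on the back.
For a crossing edge $e$, put
\[
w(e)=x(e)\,y(e)^{-1}z(e).
\]
For a crossing simplex $\sigma$ of dimension $\ge2$, let $e$ be the edge from its first to its last vertex, and put
\[
w(\sigma)=\bigl(x(\sigma)\,y(\sigma)^{-1}\bigr)^{t}\,z(\sigma),\qquad t=y(e)^{-1}z(e).
\]
Admissibility ensures that these expressions are defined.
\end{dfn}

\begin{lem}\label{lem:bracket}
The assignment $[x,y,z]=w$ is a bracket on $NC$, natural in $C$.
\end{lem}
\begin{proof}
The formulas are natural in $L$ and $C$, give identities on degenerate simplices, and satisfy the two identities of a bracket.
It remains to check the homotopy addition formula on a crossing $n$-simplex $\sigma$.
For $n=2$, expanding gives
\[
\delta w(\sigma)=t^{-1}\,\delta x(\sigma)\,\delta y(\sigma)^{-1}\,t\,\delta z(\sigma)
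=w_{02}^{-1}\;x_{01}x_{12}\,y_{12}^{-1}y_{01}^{-1}\,z_{01}z_{12}.
\]
If the middle vertex is in the back then $x_{12}=y_{12}$, and if it is in the front then $y_{01}=z_{01}$.
In both cases the right-hand side is $w_{02}^{-1}w_{01}w_{12}$.

For $n\ge3$, naturality reduces us to the universal case $L=\Delta^n$ and $C=\pi W$, with $W$ as in Remark \ref{rmk:W}.
As $W$ is simply connected, Lemma \ref{lem:embed} applies to $\pi W$.
So it is enough to treat crossed complexes of the form $A(H)$ and linear ones.
For the former, the case $n=2$ suffices by Remark \ref{rmk:twokinds}.
For the latter, $w=x-y+z$ on all simplices, and the formulas are linear.
\end{proof}

\noindent We now check that Moore's construction of fillers in a simplicial group, which is known to need only a Mal'cev operation \cite{CKP93}, can be carried out with admissible triples alone.

\begin{lem}\label{lem:moore}
Every horn $h$ in a bracketed set has a filler $\mu(h)$, natural in the bracketed set, such that $\mu(h)$ is the thin filler when the bracketed set is $NC$.
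\end{lem}
\begin{proof}
Let $h=(x_i)_{i\ne k}$ be a horn of shape $\Lambda^n_k$.
If $n=1$, take the degenerate edge.
Suppose that $n\ge2$ and $k\ge1$, and use the cut of $\Delta^n$ whose front is the vertex $0$.
Start from $w=s_0x_0$.
Treat the indices $i=1,\dots,k-1$ and then $i=n,\dots,k+1$, in this order, by replacing $w$ with
\[
w'=[\,sx_i,\ sd_iw,\ w\,],\qquad\text{where } s=s_i\text{ if }i<k,\text{ and } s=s_{i-1}\text{ if }i>k.
\]
Assume inductively that $d_lw=x_l$ for $l=0$ and for all indices $l$ already treated.
For such an $l$, we have $d_ls=s'd_{l'}$ for a degeneracy $s'$, where $l'=l$ if $l<i$ and $l'=l-1$ if $l>i$.
The horn relations and $d_lw=x_l$ give $d_{l'}x_i=d_{l'}d_iw$.
So the first two entries have the same $l$-th face; for $l=0$, this says that they agree on the back.
The last two entries have the same first vertex, as $i\ge1$.
Thus the triple is admissible, and $d_lw'=d_lw=x_l$.
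Moreover $d_iw'=[x_i,d_iw,d_iw]=x_i$.
The last simplex obtained is a filler.
The case $k=0$ follows by reversing the order of the vertices and of the three entries of the bracket.

This filler is built from degenerate $n$-simplices by iterated brackets.
In $NC$, a bracket of thin simplices is thin by \ref{dfn:bracket}, so the filler is thin.
\end{proof}

\begin{prop}\label{prop:ff}
The nerve is a fully faithful functor from $\Crs$ to bracketed sets.
\end{prop}
\begin{proof}
A morphism of bracketed sets $NC\to ND$ commutes with $\mu$.
A thin simplex is the thin filler of any of its horns, so the morphism preserves thin simplices, and Theorem \ref{thm:ashley} applies.
\end{proof}

\subsection{Exponentials of nerves}

We say that a bracketed set \emph{is a nerve} if it is isomorphic, as a bracketed set, to some $NC$.
Nerves have closure properties like those of a variety of algebras; compare the description of crossed complexes as a variety of simplicial groupoids in \cite{EP97}.

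\begin{lem}\label{lem:closure}
The following bracketed sets are nerves:
\begin{enumerate}
\item products and coproducts of nerves;
\item simplicial subsets of a nerve which are closed under its bracket;
\item the codomain of a morphism $q\colon NC\to Y$ which is a surjective Kan fibration;
\item simplicial abelian groups, with the bracket $x-y+z$.
\end{enumerate}
\end{lem}
\begin{proof}
The first point holds because $N$ preserves products and coproducts.

For the second, such a subset $X\subseteq NC$ is closed under $\mu$, so it is a $T$-complex with the thin simplices of $NC$.
By Theorem \ref{thm:ashley}, the inclusion is isomorphic to the nerve of a morphism $D\to C$.
Since it is injective and preserves both the bracket of $X$ and that of $ND$, these brackets agree.

For the third, note that every map from a weakly contractible simplicial set to $Y$ lifts along $q$.
Call a simplex of $Y$ thin if it is the image of a thin simplex.
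Then (T1) holds, and thin fillers exist because horns lift.
A thin simplex of $NC$ is obtained by applying $\mu$ to any of its horns, hence so is its image in $Y$.
This gives the uniqueness in (T2).

To check (T3), let $y$ be a thin $n$-simplex with $d_iy$ thin for all $i\neq k$.
Let $B\subseteq\Delta^n$ be the union of the faces of dimension $n-2$ which contain the vertex $k$.
It is a cone, so the restriction of $y$ to $B$ lifts to $NC$.
For $i\ne k$, the $i$-th face of $\Delta^n$ meets $B$ in a horn, and any two such faces meet inside $B$.
Filling these horns thinly extends the lift to a horn $\Lambda^n_k\to NC$ with thin faces.
Let $x$ be its thin filler.
By uniqueness of thin fillers in $Y$, we have $qd_ix=d_iy$ for $i\ne k$, and then $qx=y$.
As $d_kx$ is thin, so is $d_ky$.

Thus $Y$ is a $T$-complex, and $q$ is isomorphic to the nerve of a morphism $C\to D$.
The map $q$ preserves both the given bracket of $Y$ and that of $ND$.
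These agree, because maps $W\to Y$ lift along $q$.

For the last point, write the $n$-simplices of a simplicial abelian group $S$ as chain maps from the normalised chains of $\Delta^n$ to a chain complex.
Call such a map thin if it vanishes on the top simplex.
The equation for the boundary of the top simplex gives (T2) and (T3), and (T1) is clear.
Thin simplices form subgroups, so $S$ is an abelian group in $T$-complexes.
Hence $S\cong NC$ for an abelian group $C$ in $\Crs$, and by naturality the bracket of $NC$ is additive.
An admissible triple $(x,y,z)$ is the sum of the admissible triples $(x,y,y)$ and $(0,0,z-y)$, so its bracket is $x-y+z$.
\end{proof}

\begin{lem}\label{lem:AH}
Let $H$ be a groupoid and $K$ a simplicial set.
Then $(NA(H))^K$ is a nerve.
\end{lem}
\begin{proof}
Let $H'$ be the groupoid whose objects are the maps $K\to NA(H)$, with
\[
H'(f,g)=\prod_{e\in K_1}H(f(e_0),g(e_0))
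\]
and componentwise composition, where $e_0$ is the source of $e$.
To a map $x\colon L\times K\to NA(H)$ associate the labelling $\bar x$ of $L$ in $H'$ which sends a vertex $v$ to $x(v,-)$, and an edge $l\colon u\to v$ to the family
\[
\bar x(l)_e=x(l,e)\,x(s_0v,e)^{-1}.
\]
By Remark \ref{rmk:twokinds}, this is a bijection, natural in $L$, so $(NA(H))^K\cong NA(H')$ as simplicial sets.
Let $w=[x,y,z]$, and let $l\colon u\to v$ be a crossing edge.
As $v$ is in the back, $x(s_0v,e)=y(s_0v,e)$ and $w(s_0v,e)=z(s_0v,e)$.
Therefore
\[
\bar x(l)_e\,\bar y(l)_e^{-1}\,\bar z(l)_e=x(l,e)\,y(l,e)^{-1}z(l,e)\,z(s_0v,e)^{-1}=\bar w(l)_e.
\]
Since $\bar w$ is $\bar x$ on the front and $\bar z$ on the back, the isomorphism preserves brackets.
\end{proof}

\begin{thm}\label{thm:exp}
For every crossed complex $C$ and simplicial set $K$, the bracketed set $(NC)^K$ is the nerve of a crossed complex $C^K$.
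If $C$ is trivial in dimensions $>m$, then so is $C^K$.
\end{thm}
\begin{proof}
We use Lemma \ref{lem:closure} throughout.
The bracketed set $(NC)^K$ embeds into a product of bracketed sets $(NC)^{\Delta^r}$, one for each simplex of $K$, so we may suppose that $K=\Delta^r$.

For each object $p$ of $C$, factor the morphism $p\colon\pt\to C$ as an acyclic cofibration $\pt\to P_p$ followed by a fibration $P_p\to C$.
The map $\coprod_pNP_p\to NC$ is a Kan fibration, and is surjective on vertices.
As $K$ is connected, exponentiating gives a Kan fibration
\[
\coprod\nolimits_p(NP_p)^K\longrightarrow(NC)^K,
\]
which is surjective because each $\Delta^n\times K$ is weakly contractible.
It is therefore enough to treat $P=P_p$.
This crossed complex is weakly contractible and is a retract of a free one, so it satisfies the hypotheses of Lemma \ref{lem:embed}.
Hence $(NP)^K$ embeds into $(NA(P_1))^K\times(N\Theta)^K$ with $\Theta$ linear.
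The first factor is a nerve by Lemma \ref{lem:AH}.
The second is a simplicial abelian group with the bracket $x-y+z$, so it is a nerve too.

For the last claim, let $K$ be arbitrary again.
A crossed complex is trivial in dimensions $>m$ exactly when all simplices of dimension $>m$ in its nerve are thin, that is, when horns $\Lambda^n_k$ with $n>m$ have unique fillers.
Suppose that $C$ has this property, and let $x,x'\colon\Delta^n\times K\to NC$ agree on $\Lambda^n_k\times K$, with $n>m$.
Since $NC$ is a Kan complex, they are homotopic relative to $\Lambda^n_k\times K$, which contains the $(m-1)$-skeleton.
So their values on any $m$-simplex are homotopic relative to the boundary.
Such a homotopy is witnessed by an $(m+1)$-simplex which shares a horn with a degenerate simplex, so the two values are equal.
Simplices of $NC$ of dimension $>m$ are determined by their boundaries, hence $x=x'$.
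\end{proof}

\begin{thm}\label{thm:groupoids}
Let $0\le m\le\omega$.
The folk model structure on strict $m$-groupoids has a simplicial structure for which the nerve preserves cotensors.
\end{thm}
\begin{proof}
The fibrations and weak equivalences of $m$-groupoids are those of the underlying $\omega$-groupoids \cite{AL20}, so they are preserved and reflected by $N$.
By Proposition \ref{prop:ff} and \ref{dfn:exp}, the crossed complex $C^K$ of Theorem \ref{thm:exp} is functorial in $C$ and $K$, and the canonical isomorphisms lift.
We conclude by Lemma \ref{lem:lift} with $G=N$.
\end{proof}

\begin{comm}
For crossed complexes, passing to left adjoints gives $\pi L\cdot K\cong\pi(L\times K)$.
So the mapping space from $\pi L$ to $C$ is isomorphic to $(NC)^L$, and $\pi\Delta^1\cdot\Delta^1$ is the first square of the introduction.
\end{comm}

\section{Higher categories with non-invertible arrows}\label{sec:categories}

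\begin{dfn}[Projections]
Let $\cV$ be cartesian, and let $\cC$ be a model category with a $\cV$-structure, whose terminal object $\pt$ is cofibrant.
We write $F$ for the left Quillen functor $\pt\cdot-$.
The maps from $L$ and from $X$ to the terminal objects induce \emph{projections}
\[
p\colon X\cdot L\to X,\qquad q\colon X\cdot L\to FL.
\]
By naturality and the unit axioms, the isomorphism $FK\cdot L\cong F(K\times L)$ identifies $p$ and $q$ with $F\pr_1$ and $F\pr_2$.
\end{dfn}

\subsection{Strict and simplicial categories}

In this part, $\cC$ is either the category of strict $(m,n)$-categories with $m\ge2$ and $n\ge1$, with the folk model structure, or the category of simplicial categories with the Bergner model structure \cite{Ber07}.

\begin{dfn}[Suspension]
An object $Y$ of $\cC$ is a \emph{suspension} if it has two objects $0$ and $1$, its hom-objects $Y(0,0)$ and $Y(1,1)$ are terminal, and $Y(1,0)$ is empty.
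The \emph{arrow} $D$ is the suspension with $D(0,1)$ terminal.
\end{dfn}

\begin{dfn}[Underlying category]\label{dfn:U}
Let $U\colon\cC\to\Cat$ send an object to its category of $0$-cells and $1$-cells; for a simplicial category, the $1$-cells are the vertices of the hom-spaces.
This functor preserves colimits, because it has a right adjoint, which replaces each hom-set by the indiscrete groupoid on it, or by the nerve of that groupoid.

The cofibrations of $\cC$ are generated by $\varnothing\to\pt$ and by morphisms whose codomains are cofibrant suspensions.
These are the reflections into $\cC$ of the boundary inclusions of globes in the first case, and the suspensions of the inclusions $\partial\Delta^j\to\Delta^j$ in the second.
The functor $U$ sends each of them either to an isomorphism or to the inclusion of the two objects into the arrow.
So cofibrations are injective on objects.
Since a retract of a free category is free, $U$ sends cofibrant objects to free categories on graphs.
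\end{dfn}

\noindent In a free category, each arrow is uniquely a composite of indecomposable arrows, and a composite is an identity only if all its factors are.

\begin{lem}\label{lem:generators}
Suppose that $\cC$ has a $\cV$-structure with $\cV$ cartesian.
Let $X\in\cC$ and $L\in\cV$ be cofibrant.
Then every indecomposable arrow of $U(X\cdot L)$ is sent to an identity by $p$ or by $q$.
\end{lem}
\begin{proof}
It is enough to show that $U(X\cdot L)$ is generated by the arrows which $p$ or $q$ sends to an identity.
This property of $X$ holds for $\varnothing$ and $\pt$.
It passes to retracts, to transfinite composites, and from two objects to any pushout of them.
By \ref{dfn:U}, we may therefore suppose that $X$ is a cofibrant suspension.
Below, a morphism $f$ of $\cC$ and the functor $U(f\cdot L)$ are denoted by the same letter, and an object lies \emph{over} its image under $p$.

Let $g$ be an indecomposable arrow of $U(X\cdot L)$ such that $p(g)$ is not an identity.
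Then its source lies over $0$ and its target over $1$.
Let $Z$ be obtained by gluing the object $1$ of $X$ to the source of $D$.
It has objects $0,1,2$, and $Z(0,2)\cong X(0,1)$.
We have the inclusion $\iota\colon X\to Z$, the morphism $\nu\colon X\to Z$ onto the full subcategory on $0$ and $2$, and their common retraction $\rho\colon Z\to X$ which collapses $D$.

The category $U(Z\cdot L)$ is a pushout of $U(X\cdot L)$ and $U(D\cdot L)$, so $\nu(g)$ is a composite of arrows coming from these two categories.
Those whose source lies over $0$ come from the first, and $\iota$ is injective.
Hence $\nu(g)=\iota(a)\,b$, where the arrow $a$ of $U(X\cdot L)$ goes from over $0$ to over $1$.
Applying $\rho$ gives $g=a\,\rho(b)$.
As $g$ is indecomposable and $a$ is not an identity, $a=g$ and $\rho(b)$ is an identity.
In particular $q(b)$ is an identity.

Let $\kappa\colon X\to D$ be the morphism which is the identity on objects, and let $i_0,i_1\colon\pt\to D$ be the two objects.
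Applying to $\nu(g)=\iota(g)\,b$ the morphism $Z\to D$ which collapses $X$, we obtain the first of the equalities
\[
i_0(qg)\;b_1=\kappa(g)=b_0\;i_1(qg),
\]
where $q(b_0)$ and $q(b_1)$ are identities.
The second is obtained in the same way, by gluing $D$ on the other side of $X$.

In the free category $U(D\cdot L)$, one of the two initial segments $i_0(qg)$ and $b_0$ of $\kappa(g)$ is an initial segment of the other.
The first ends over $0$ and the second ends over $1$, and there is no arrow from $1$ to $0$ in $D$.
So $b_0=i_0(qg)\,c$ for some $c$.
Applying $q$ shows that $q(g)$ is a factor of an identity in the free category $UFL$, hence is an identity.
\end{proof}

\begin{thm}\label{thm:nocart}
Let $\cV$ be cartesian.
There is no $\cV$-structure on the Bergner model structure, nor on the folk model structure on strict $(m,n)$-categories for $m\ge2$ and $n\ge1$.
\end{thm}
\begin{proof}
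Suppose that there is one, and let $K$ be an interval in $\cV$.
Then $\pt\amalg\pt\to FK$ is a cofibration and $FK\to\pt$ is a weak equivalence.
So $UFK$ has two distinct objects and an arrow $e$ between them.
Let $g_1\cdots g_r$ be the decomposition into indecomposables of the image of $e$ in $UF(K\times K)$ under the diagonal of $K$.

The symmetry of $K\times K$ induces an automorphism $\tau$ of this free category.
It permutes the indecomposable arrows and fixes $g_1\cdots g_r$, so it fixes each $g_i$.
As $q=p\circ\tau$, we get $p(g_i)=q(g_i)$, and by Lemma \ref{lem:generators} this arrow is an identity.
Then $e=p(g_1)\cdots p(g_r)$ is an identity, a contradiction.
\end{proof}

\begin{thm}\label{thm:folk}
Let $0\le n\le m\le\omega$.
The folk model structure on strict $(m,n)$-categories has a simplicial structure if and only if $n=0$ or $m\le1$.
\end{thm}
\begin{proof}
Theorems \ref{thm:groupoids} and \ref{thm:nocart} cover all cases except $m=n=1$.
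There, it is classical that $\Cat$ is a simplicial model category, with $K$ acting by the cartesian product with its fundamental groupoid.
\end{proof}

\subsection{Quasicategories}

Marked simplicial sets form a simplicial model category which is Quillen equivalent to the Joyal model structure \cite[Section 3.1]{Lur09}.
We show that no such structure exists without the markings.

\begin{thm}\label{thm:joyal}
The Joyal model structure has no simplicial structure.
\end{thm}
\begin{proof}
Suppose that it has one.
The functor $F$ preserves monomorphisms and pushouts.
Since a pushout of monomorphisms of simplicial sets is a pullback, $F$ preserves unions and intersections of two subobjects.
The simplicial set $I=F\Delta^1$ has two distinct vertices $0$ and $1$, and is categorically equivalent to a point.
So it is connected, and contains directed paths from $0$ to $1$ and from $1$ to $0$.
In particular there are edges
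\[
e\colon0\to a,\qquad e'\colon b\to0,\qquad\text{with } a\neq0\text{ and }b\neq0.
\]
A vertex $z$ of $FK$ induces a map $z\cdot\Delta^1\colon I\to F(K\times\Delta^1)$, whose value at a vertex $y$ we write $\langle z,y\rangle$.
This is natural in $K$, and the two projections of $\langle z,y\rangle$ are $z$ and $y$.
Put $S=F(\Delta^1\times\Delta^1)$.

We first show that every vertex $z$ of $S$ is equal to $\langle pz,qz\rangle$.
The cube $(\Delta^1)^3$ is the union of the subobjects $\{t_3\le t_2\}$ and $\{t_3\ge t_2\}$.
The map $z\cdot\Delta^1$ sends $0$ into $F\{t_3\le t_2\}$ and $1$ into $F\{t_3\ge t_2\}$.
As $I$ is connected, some vertex $\langle z,y\rangle$ lies in their intersection $F\{t_2=t_3\}$.
On this subobject, the projections onto $(t_1,t_2)$ and $(t_1,t_3)$ agree.
They send $\langle z,y\rangle$ to $z$ and to $\langle pz,y\rangle$, so $z=\langle pz,y\rangle$ and $y=qz$.

Next, we show that $S$ has an edge with projections $e$ and $e'$.
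The image of $e'$ under the diagonal is an edge of $S\cong I\cdot\Delta^1$ both of whose projections are $e'$.
Since $-\cdot\Delta^1$ preserves colimits, this edge is the image of an edge $u$ of $\Delta^r\cdot\Delta^1$ under $\sigma\cdot\Delta^1$, for some simplex $\sigma\colon\Delta^r\to I$.
Then $q(u)=e'$ and $\sigma p(u)=e'$.
The ends of $e'$ are distinct, so $p(u)\colon\Delta^1\to\Delta^r$ is injective and has a retraction $\rho$.
The image of $u$ under $(e\circ\rho)\cdot\Delta^1$ has projections $e$ and $e'$.

By the first step, this edge goes from $\langle0,b\rangle$ to $\langle a,0\rangle$.
Its source lies in $F\{t_1\le t_2\}$ and its target in $F\{t_1\ge t_2\}$.
The edge itself lies in one of these two subobjects, which cover $S$.
Hence one of its ends lies in $F\{t_1=t_2\}$, and has equal projections.
This contradicts $a\ne0$ and $b\neq0$.
\end{proof}

\section{Differential graded algebras}\label{sec:dga}

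\subsection{Associative algebras}

We work over a commutative ring $k$.
Chain and cochain algebras are associative, unital and non-negatively graded.
In both cases the weak equivalences are the quasi-isomorphisms.
The fibrations of chain algebras are the maps which are surjective in positive degrees \cite{SS03}, and those of cochain algebras are the surjections \cite{Jar97}.

We write $\Mo A$ for the normalised complex of a simplicial or cosimplicial module $A$; by the Dold--Kan correspondence, $\Mo$ is an equivalence of categories.
For simplicial modules, the Alexander--Whitney map
\[
\AW\colon\Mo(A\otimes B)\to\Mo A\otimes\Mo B,\qquad a\otimes b\mapsto\sum\nolimits_i a|_{[0,i]}\otimes b|_{[i,n]},
\]
is natural, coassociative and counital, and the shuffle map is a section of it.

\begin{dfn}[Front and back projections]
Let $A$ be a simplicial or cosimplicial module.
For $0\le p\le n$, let $\alpha_p$ and $\beta_p$ be the idempotents of its $n$-th term induced by the maps $\min(-,p)$ and $\max(-,p)$ of $[n]$.
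Put $\alpha_{-1}=\beta_{n+1}=0$.
The $n$-th term is the direct sum of the modules $A_{(i)}=\im(\alpha_i-\alpha_{i-1})$, and also of the modules $A^{(j)}=\im(\beta_j-\beta_{j+1})$, where $0\le i,j\le n$.
\end{dfn}

\begin{lem}\label{lem:AW}
Let $A,B$ be simplicial modules.
Let $J_n\subseteq A_n\otimes B_n$ be spanned by the tensors $a\otimes b$ such that, for some cut of $\Delta^n$, the simplex $a$ vanishes on the front and $b$ vanishes on the back.
Then $J$ is a simplicial submodule, and $\AW$ induces an isomorphism
\[
\Mo\bigl((A\otimes B)/J\bigr)\cong\Mo A\otimes\Mo B.
\]
\end{lem}
\begin{proof}
Cuts pull back along simplicial operators, so $J$ is a simplicial submodule.
Each vertex $i$ lies in the front or in the back, so each term of $\AW$ vanishes on the generators of $J$.
We obtain a surjection, and must show that it is injective.
We have
\[
J_n=\sum_{0\le p<n}\ker\alpha_p\otimes\ker\beta_{p+1}=\bigoplus_{i>j}A_{(i)}\otimes B^{(j)},
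\]
and therefore
\[
(A_n\otimes B_n)/J_n\cong\bigoplus_{i\le j}A_{(i)}\otimes B^{(j)}\cong\bigoplus_{j=0}^nA_j\otimes B^{(j)}.
\]
In particular, both sides of the claimed isomorphism preserve colimits in $A$ and in $B$.
So we may suppose that $\Mo A$ and $\Mo B$ are free of finite ranks $a_s$ and $b_t$ in degrees $s$ and $t$.
Then $A_j$ has rank $\sum_s\binom js a_s$.
The module $B^{(n)}$ has rank $b_0$.
For $j<n$, the module $B^{(j)}$ is isomorphic to the kernel of the split surjection $d_0\colon B_{n-j}\to B_{n-j-1}$, so it is projective of rank $\sum_{t\ge1}\binom{n-j-1}{t-1}b_t$.
Since
\[
\sum_{j<n}\binom js\binom{n-j-1}{t-1}=\binom n{s+t},
\]
the module $(A_n\otimes B_n)/J_n$ is projective of rank $\sum_{s,t}\binom n{s+t}a_sb_t$.
This is also the rank of the $n$-th term of the simplicial module with normalisation $\Mo A\otimes\Mo B$.
A surjection between finitely generated projective modules of the same rank is invertible.
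\end{proof}

\noindent The next condition is of the same kind as the vanishing of Peiffer pairings which singles out crossed complexes among simplicial groups \cite{CC91}.

\begin{prop}\label{prop:variety}
Chain algebras are equivalent, over simplicial modules, to the full subcategory of simplicial algebras in which $ab=0$ whenever $a$ vanishes on the front and $b$ vanishes on the back of a cut of $\Delta^n$.
\end{prop}
\begin{proof}
Let $A$ be a simplicial module.
By Lemma \ref{lem:AW}, the equation $\Mo\mu=m\circ\AW$ is a bijection between chain maps $m\colon\Mo A\otimes\Mo A\to\Mo A$ and simplicial linear maps $\mu\colon A\otimes A\to A$ which vanish on $J$.
By naturality and coassociativity, the normalisations of $\mu(\mu\otimes1)$ and $\mu(1\otimes\mu)$ are the composites of $m(m\otimes1)$ and $m(1\otimes m)$ with the same surjection $\Mo(A^{\otimes3})\to(\Mo A)^{\otimes3}$.
So $\mu$ is associative if and only if $m$ is.
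By counitality, an element of $A_0$ is a unit for $\mu$ if and only if it is one for $m$.
By naturality and surjectivity of $\AW$, a map of simplicial modules preserves $\mu$ if and only if its normalisation preserves $m$.
\end{proof}

\begin{thm}\label{thm:chain}
The model category of chain algebras has a simplicial structure.
\end{thm}
\begin{proof}
Let $A$ be a simplicial algebra as in Proposition \ref{prop:variety}, and give $A^K$ the pointwise product.
Let $a,b\colon\Delta^n\times K\to A$ vanish on the front and on the back, respectively, of a cut induced from $\Delta^n$.
Each simplex of $\Delta^n\times K$ inherits a cut, so $ab$ vanishes on it.
Thus $A^K$ satisfies the same condition.
The canonical isomorphisms preserve pointwise products, and Lemma \ref{lem:lift} applies to the forgetful functor to simplicial modules.
\end{proof}

\begin{dfn}[Box product]
For cosimplicial modules $A$ and $B$, let $A\mathbin\square B$ be the cosimplicial submodule of $A\otimes B$ with terms
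\[
(A\mathbin\square B)^n=\sum_p\im\alpha_p\otimes\im\beta_p=\bigoplus_{i\le j}A_{(i)}\otimes B^{(j)}.
\]
This is a linear form of Batanin's product of cosimplicial objects, whose relation with cup products is studied in \cite{MS04}.
\end{dfn}

\begin{thm}\label{thm:cochain}
The model category of cochain algebras has a simplicial structure, for which $k^K$ is the algebra of normalised cochains on $K$.
\end{thm}
\begin{proof}
The cosimplicial Alexander--Whitney map $\Mo A\otimes\Mo B\to\Mo(A\otimes B)$ is an isomorphism onto $\Mo(A\mathbin\square B)$.
Indeed, if $A$ and $B$ are levelwise free of finite rank, then $A\mathbin\square B$ is the annihilator of the submodule $J$ of $A^*\otimes B^*$, and the claim is the linear dual of Lemma \ref{lem:AW}.
The general case follows, since both sides preserve colimits in each variable.
By associativity of this map, $(A\mathbin\square A)\mathbin\square A$ and $A\mathbin\square(A\mathbin\square A)$ are the same submodule of $A^{\otimes3}$, with normalisation $(\Mo A)^{\otimes3}$.
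Also $k\mathbin\square A=A=A\mathbin\square k$.
So a cochain algebra structure on $\Mo A$ is the same as an associative and unital map $\mu\colon A\mathbin\square A\to A$, and likewise for morphisms.

An element of $(A^K)^n$ in the image of $\alpha_p$ is a function $K_n\to A^n$ with values in the image of $\alpha_p$, and similarly for $\beta_p$.
Evaluation at a simplex of $K$ therefore sends $(A^K\mathbin\square A^K)^n$ into $(A\mathbin\square A)^n$.
Applying $\mu$ pointwise defines a cosimplicial map $A^K\mathbin\square A^K\to A^K$, which is associative and unital because $\mu$ is.
This product is natural in $A$ and $K$, and is preserved by the canonical isomorphisms.
We conclude by Lemma \ref{lem:lift} and Remark \ref{rmk:cosimplicial}.
For $A=k$, the product induced on $\Mo(k^K)$ is the cup product.
\end{proof}

\subsection{Commutative algebras}

Let $k$ be a field of characteristic zero.
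We consider graded commutative cochain algebras, either non-negatively graded \cite{BG76} or unbounded \cite{Hin97}.
In both cases, the weak equivalences are the quasi-isomorphisms and the fibrations are the surjections.

\begin{lem}\label{lem:idempotent}
Let $G$ be an affine monoid scheme over $k$, and let $\chi_0,\chi_1$ be homomorphisms from $G$ to the multiplicative monoid $\mathbb A^1$.
If some $w\in G(k)$ satisfies $\chi_0(w)=0$ and $\chi_1(w)=1$, then so does some idempotent of $G(k)$.
\end{lem}
\begin{proof}
Let $(H,\Delta,\varepsilon)$ be the bialgebra of functions on $G$.
The $\chi_i$ are grouplike elements of $H$, and $w$ is an algebra map $H\to k$.
Consider the algebra endomorphism $T=(1\otimes w)\Delta$ of $H$.
It preserves subcoalgebras, and $H$ is the union of its finite-dimensional subcoalgebras.
Fitting's lemma gives a decomposition $H=H'\oplus H''$, where $T$ is locally nilpotent on $H''$, and $H'$ is the sum of the finite-dimensional subspaces $V$ with $TV=V$.
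As $T$ is multiplicative, $H''$ is an ideal and $H'$ is a subalgebra.
So the projection $P$ onto $H'$ is an algebra map, and $u=\varepsilon P$ is a point of $G(k)$.

Coassociativity gives $\Delta T=(1\otimes T)\Delta$.
On each finite-dimensional subcoalgebra, $P$ is a polynomial in $T$, so $\Delta P=(1\otimes P)\Delta$.
Hence the square of $u$ is
\[
(u\otimes\varepsilon P)\Delta=(u\otimes\varepsilon)\Delta P=uP=u.
\]
Finally $T\chi_0=0$ and $T\chi_1=\chi_1$, so that $u$ takes the value $0$ on $\chi_0$ and $1$ on $\chi_1$.
\end{proof}

\begin{thm}\label{thm:cdga}
The model categories of non-negatively graded and of unbounded commutative cochain algebras have no $\cV$-structure, for any $\cV$.
In particular, they have no simplicial structure.
\end{thm}
\begin{proof}
Suppose that there is one, and let $K$ be an interval in $\cV$.
For a commutative $k$-algebra $B$, placed in degree $0$, let $G(B)$ be the multiplicative monoid of the elements of degree $0$ in $B^K$.
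The inclusion of commutative algebras in degree $0$, the functor $(-)^K$, and the functor taking the set of elements of degree $0$ are all right adjoints.
So $G$ is representable, and is an affine monoid scheme.
The two ends of $K$ give natural maps $B^K\to B$, and hence homomorphisms $\chi_0,\chi_1\colon G\to\mathbb A^1$.

The algebra $k^K$ is a path object for $k$.
The map $k^K\to k\times k$ is a fibration, so it is surjective.
By Lemma \ref{lem:idempotent}, some idempotent $u$ of degree $0$ in $k^K$ is sent to $(0,1)$.
Commutativity gives $(2u-1)\,du=0$, and $(2u-1)^2=1$, so $du=0$.
Thus the two maps $k^K\to k$ differ on $H^0$.
This is impossible, since they have a common section which is a quasi-isomorphism.
\end{proof}

\begin{thebibliography}{BGPT97}
\small

\bibitem[AR94]{AR94} J.~Ad\'amek and J.~Rosick\'y. \emph{Locally Presentable and Accessible Categories}. Cambridge University Press, 1994.

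\bibitem[AL20]{AL20} D.~Ara and M.~Lucas. The folk model category structure on strict $\omega$-categories is monoidal. \emph{Theory Appl. Categ.} 35, 2020.

\bibitem[AM11]{AM11} D.~Ara and F.~M\'etayer. The Brown--Golasi\'nski model structure on strict $\infty$-groupoids revisited. \emph{Homology Homotopy Appl.} 13, 2011.

\bibitem[Ash88]{Ash88} N.~Ashley. Simplicial $T$-complexes and crossed complexes: a non-abelian version of a theorem of Dold and Kan. \emph{Dissertationes Math.} 265, 1988.

\bibitem[Ber07]{Ber07} J.~E.~Bergner. A model category structure on the category of simplicial categories. \emph{Trans. Amer. Math. Soc.} 359, 2007.

\bibitem[BG76]{BG76} A.~K.~Bousfield and V.~K.~A.~M.~Gugenheim. On PL de Rham theory and rational homotopy type. \emph{Mem. Amer. Math. Soc.} 179, 1976.

\bibitem[BG89]{BG89} R.~Brown and M.~Golasi\'nski. A model structure for the homotopy theory of crossed complexes. \emph{Cah. Topol. G\'eom. Diff\'er. Cat\'eg.} 30, 1989.

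\bibitem[BGPT97]{BGPT97} R.~Brown, M.~Golasi\'nski, T.~Porter and A.~Tonks. Spaces of maps into classifying spaces for equivariant crossed complexes. \emph{Indag. Math.} 8, 1997.

\bibitem[BH81]{BH81} R.~Brown and P.~J.~Higgins. The equivalence of $\infty$-groupoids and crossed complexes. \emph{Cah. Topol. G\'eom. Diff\'er.} 22, 1981.

\bibitem[BH91]{BH91} R.~Brown and P.~J.~Higgins. The classifying space of a crossed complex. \emph{Math. Proc. Cambridge Philos. Soc.} 110, 1991.

\bibitem[BHS11]{BHS11} R.~Brown, P.~J.~Higgins and R.~Sivera. \emph{Nonabelian Algebraic Topology}. European Mathematical Society, 2011.

\bibitem[CKP93]{CKP93} A.~Carboni, G.~M.~Kelly and M.~C.~Pedicchio. Some remarks on Maltsev and Goursat categories. \emph{Appl. Categ. Structures} 1, 1993.

\bibitem[CC91]{CC91} P.~Carrasco and A.~M.~Cegarra. Group-theoretic algebraic models for homotopy types. \emph{J. Pure Appl. Algebra} 75, 1991.

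\bibitem[CC04]{CC04} J.~L.~Castiglioni and G.~Corti\~nas. Cosimplicial versus DG-rings: a version of the Dold--Kan correspondence. \emph{J. Pure Appl. Algebra} 191, 2004.

\bibitem[Dug01]{Dug01} D.~Dugger. Replacing model categories with simplicial ones. \emph{Trans. Amer. Math. Soc.} 353, 2001.

\bibitem[EP97]{EP97} P.~J.~Ehlers and T.~Porter. Varieties of simplicial groupoids I: crossed complexes. \emph{J. Pure Appl. Algebra} 120, 1997.

\bibitem[Hin97]{Hin97} V.~Hinich. Homological algebra of homotopy algebras. \emph{Comm. Algebra} 25, 1997.

\bibitem[Hov99]{Hov99} M.~Hovey. \emph{Model Categories}. American Mathematical Society, 1999.

\bibitem[Jar97]{Jar97} J.~F.~Jardine. A closed model structure for differential graded algebras. In \emph{Cyclic Cohomology and Noncommutative Geometry}, Fields Inst. Commun. 17, 1997.

\bibitem[Koc07]{Koc07} A.~Kock. Principal bundles, groupoids, and connections. \emph{Banach Center Publ.} 76, 2007.

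\bibitem[LMW10]{LMW10} Y.~Lafont, F.~M\'etayer and K.~Worytkiewicz. A folk model structure on omega-cat. \emph{Adv. Math.} 224, 2010.

\bibitem[Lur09]{Lur09} J.~Lurie. \emph{Higher Topos Theory}. Princeton University Press, 2009.

\bibitem[MS04]{MS04} J.~E.~McClure and J.~H.~Smith. Cosimplicial objects and little $n$-cubes, I. \emph{Amer. J. Math.} 126, 2004.

\bibitem[Noo07]{Noo07} B.~Noohi. Notes on 2-groupoids, 2-groups and crossed modules. \emph{Homology Homotopy Appl.} 9, 2007.

\bibitem[RSS01]{RSS01} C.~Rezk, S.~Schwede and B.~Shipley. Simplicial structures on model categories and functors. \emph{Amer. J. Math.} 123, 2001.

\bibitem[SS03]{SS03} S.~Schwede and B.~Shipley. Equivalences of monoidal model categories. \emph{Algebr. Geom. Topol.} 3, 2003.

\bibitem[Ton03]{Ton03} A.~P.~Tonks. On the Eilenberg--Zilber theorem for crossed complexes. \emph{J. Pure Appl. Algebra} 179, 2003.

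\bibitem[Whi49]{Whi49} J.~H.~C.~Whitehead. Combinatorial homotopy II. \emph{Bull. Amer. Math. Soc.} 55, 1949.

\end{thebibliography}

\end{document}
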